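\documentclass[12pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand*{\qed}{\hbox{}\hfill$\Box$}
\newenvironment{proof}{\par\noindent\textbf{Proof.}}{\qed\medskip}

\begin{document}

\begin{center}
  {\LARGE Tree-width and duality on surfaces of large genus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule\medskip

\noindent\textbf{Abstract}

Mazoit proved that if a graph of tree-width $t$ is 2-cell embedded on
a surface of Euler genus $k$, then its dual has tree-width at most
$t+1+k$.  We show that half of the genus suffices when $k$ is large:
as $t$ and $k/t$ tend to infinity, the dual has tree-width at most
$k/2+(1+o(1))\sqrt{kt}$.  Both terms are best possible when $k=o(t^4)$.
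When $k/t^5$ is large, the best bound is $k/2-\Theta(k/t)$.  The upper
bounds extend to hypergraphs.  We also give a negative answer, in
large genus, to Mazoit's question on decompositions which are optimal
for both an embedding and its dual.\bigskip

\hrule

\section{Introduction}

Robertson and Seymour~\cite{RS84} stated that duality changes the
tree-width of a plane graph by at most one.  Proofs were given by
Lapoire~\cite{La96} and by Bouchitt\'e, Mazoit and
Todinca~\cite{BMT03}.  Mazoit~\cite{Ma12} then showed that every
2-cell embedding $\Lambda$ of a hypergraph on a surface of Euler genus
$k$ satisfies
\begin{equation}\label{eq:mazoit}
  \tw(\Lambda^*)\leq\max\{\tw(\Lambda)+1+k,\ \alpha_{\Lambda^*}-1\},
\end{equation}
where $\alpha_{\Lambda^*}$ is the largest number of vertices in an
edge of the dual $\Lambda^*$.  Later work treats other parameters.
Kontogeorgiou et al.~\cite{KLPSZ23} proved that duality changes the
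branch-width of loopless bridgeless graphs by at most $k$, and
Yokoi~\cite{Yo26} studied the path-width of polyhedral embeddings.  To
our knowledge, \eqref{eq:mazoit} has remained the best bound for
tree-width.

Mazoit gave examples which attain~\eqref{eq:mazoit} on every surface,
but their tree-width is much larger than their genus.  We prove that
in the opposite situation, the coefficient of $k$ can be halved.

\begin{theorem}\label{th:upper}
  Let $\Lambda$ be a 2-cell embedding of a hypergraph on a surface of
  Euler genus $k$, and let $s\geq\tw(\Lambda)+\alpha_{\Lambda^*}+3$.
  \begin{enumerate}[i.]
  \item If $k\geq s$, then
    \[\tw(\Lambda^*)\leq \frac k2+\sqrt{ks}+2s\log_2\frac ks+17s.\]
  \item There are absolute constants $c,C>0$ such that if
    $k\geq Cs^5$, then
    \[\tw(\Lambda^*)\leq \frac k2-c\,\frac ks.\]
  \end{enumerate}
\end{theorem}

For a graph, one can take $s=\tw(\Lambda)+5$.  The first bound is
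smaller than~\eqref{eq:mazoit} as soon as $k\geq100s$.  Together with
\eqref{eq:mazoit} for $k<s$, the two bounds give
$\tw(\Lambda^*)\leq k/2+O(s^3)$ for every embedding.

Theorem~\ref{th:upper} is sharp, including its second-order terms.
Let $\Phi(t,\Sigma)$ be the maximum of $\tw(\Gamma^*)$ over all 2-cell
embeddings $\Gamma$ of graphs of tree-width at most $t$ on the surface
$\Sigma$.

\begin{theorem}\label{th:sharp}
  Let $t\geq1$ and let $\Sigma$ be any surface of Euler genus
  $k\geq1$.
  \begin{enumerate}[i.]
  \item If $k\leq 2t$, then $\Phi(t,\Sigma)=t+k+O(t^{1/4})$.
  \item If $k/t\to\infty$ and $k/t^4\to0$, then
    $\Phi(t,\Sigma)=k/2+(1+o(1))\sqrt{kt}$.
  \item If $k/t^5$ exceeds a suitable absolute constant, then
    $\Phi(t,\Sigma)=k/2-\Theta(k/t)$.
  \end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} fixes the notation.  We prove
Theorem~\ref{th:upper} in Section~\ref{sec:upper}.  In
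Section~\ref{sec:examples}, we build the examples needed for
Theorem~\ref{th:sharp}, and we use them to answer the question with
which~\cite{Ma12} ends.

\section{Preliminaries}\label{sec:prelim}

A \emph{tree-decomposition} of a hypergraph is a tree $T$ with sets of
vertices $(X_y)_{y\in V(T)}$, the \emph{bags}, such that each edge
lies in a bag and the bags containing any given vertex form a
non-empty subtree.  Its \emph{width} is $\max|X_y|-1$, and the
\emph{tree-width} is the least possible width.  A grid with $t$ rows
has tree-width at most $t$.  Every graph $G$ has a set $X$ of at most
$\tw(G)+1$ vertices such that each component of $G-X$ has at most
$|V(G)|/2$ vertices~\cite{RS86}.

Our embeddings are those of~\cite{Ma12}.  Surfaces are closed and
connected, and may be non-orientable.  An edge of a hypergraph is
drawn as a star whose branches end at its vertices, possibly with
repetitions.  Embedded graphs may thus have loops and parallel edges.
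The vertices and the centres of the stars, joined by the branches,
form the \emph{incidence graph}.  An embedding $\Lambda$ is
\emph{2-cell} if its faces are open discs.  Its \emph{dual}
$\Lambda^*$ has one vertex in each face and, for each edge $e$, a star
$e^*$ with the same centre whose branches alternate with those of $e$.
The faces of $\Lambda^*$ correspond to the vertices of $\Lambda$.

Cycle spaces are taken over the field with two elements, and a closed
walk represents the set of edges that it uses an odd number of times.
By Euler's formula, the facial walks of a graph which is 2-cell
embedded on a surface of Euler genus $k$ span a subspace of
codimension $k$ of its cycle space (see~\cite{MT01}).

For a set $S$ of vertices of a graph, $\partial S$ is the set of edges
with exactly one end in $S$.  All implicit constants are absolute.

\section{The upper bound}\label{sec:upper}

\subsection{A sketch of the proof}

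The proof of~\eqref{eq:mazoit} dualises an optimal decomposition of
$\Lambda$.  This cannot give our bound (see
Theorem~\ref{th:question}), so we only use that decomposition to cut
the dual into about $m$ connected pieces of similar size.  Each cut
costs $s$, and about $k+ms$ edges run between the pieces.  We then
forget the tree and sweep through the pieces in a new order.  In a
good order, at most a proportion $\frac12+\frac1{2m}$ of these edges
is cut at any time.  This gives roughly
\[\frac k2+\frac{ms}2+\frac k{2m},\]
which equals $k/2+\sqrt{ks}$ for $m=\sqrt{k/s}$.  The logarithmic term
is the cost of sweeping through a single piece.

Equation~\eqref{eq:excess} below is an algebraic form of the Euler
count of~\cite{Ma12}, and Lemma~\ref{lem:split} is a rooted variant of
the construction of decompositions with connected parts in that paper.
Cycle spaces are also used in~\cite{KLPSZ23}.  The idea of
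distributing connected pieces so as to cut half of the cycle rank
appears in the bisection bound of Kostochka and Mel'nikov~\cite{KM92}.

\subsection{Frames}

A \emph{frame} consists of a connected simple graph $H$, a tree $T$, a
map $\tau\colon V(H)\to V(T)$, and a set $\mathcal W$ of closed walks
of $H$ which are linearly independent in the cycle space.  For
$w\in\mathcal W$, let $T_w$ be the smallest subtree of $T$ containing
the images of the vertices of $w$.  The nodes of $T_w$ \emph{see} $w$.
The frame is an \emph{$(s,k)$-frame} if
\begin{enumerate}[i.]
\item for some $\Delta_0\geq2$, all degrees in $H$ are at most
  $\Delta_0$ and every node of $T$ sees at most $s-\Delta_0$ walks;
\item the span of $\mathcal W$ has codimension at most $k$ in the
  cycle space of $H$.
\end{enumerate}

For $P\subseteq V(H)$, consider the hypergraph whose vertices are the
edges of $H$ with an end in $P$, and whose edges are $\partial P$ and
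the sets $\partial\{x\}$ for $x\in P$.  Let $\omega(P)$ be its
tree-width plus one.

\begin{lemma}\label{lem:frame}
  Let $\Lambda$, $s$ and $k$ be as in Theorem~\ref{th:upper}, with
  $k\geq1$.  There is an $(s,k)$-frame such that
  $\tw(\Lambda^*)<\omega(V(H))$.
\end{lemma}
\begin{proof}
  Let $(T,(X_y))$ be an optimal tree-decomposition of $\Lambda$.  By
  duplicating bags, we may assume that $T$ has maximum degree at most
  3 and that each edge $e$ of $\Lambda$ has its own leaf $\tau(e)$
  with $e\subseteq X_{\tau(e)}$.  The graph $H$ consists of a copy
  $T^f$ of $T$ for each face $f$ of $\Lambda$, and of a vertex $e$ for
  each edge of $\Lambda$.  We join $e$ to the copy of $\tau(e)$ in
  $T^f$ for each $f\in e^*$, and we let $\tau$ map each $T^f$
  identically onto $T$.  All degrees are at most
  $\Delta_0=\alpha_{\Lambda^*}+2$.

  Let $I$ be the incidence graph of $\Lambda^*$.  Contracting the
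  trees $T^f$ in $H$ gives $I$ with its parallel edges identified.  So
  $H$ is connected, and each closed walk of $I$ lifts to $H$ by
  inserting paths of the trees $T^f$.  Lifting induces a linear map
  from the cycle space of $I$ onto that of $H$.  The lifts of the
  facial walks of $I$ therefore span a subspace of codimension at most
  $k$, and we choose a basis $\mathcal W$ among them.  The facial walk
  around a vertex $v$ of $\Lambda$ only visits centres of edges which
  contain $v$.  Its lift is thus only seen by nodes $y$ with
  $v\in X_y$, and each node sees at most $\tw(\Lambda)+1$ walks.

  Finally, take a decomposition which realises $\omega(V(H))$, and
  replace each edge of $H$ by the unique face $f$ such that this edge
  meets $T^f$.  Since $T^f$ is connected, the bags containing $f$ form
  a subtree.  Since $\partial\{e\}$ becomes $e^*$, we obtain a
  tree-decomposition of $\Lambda^*$.
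\end{proof}

We fix such a frame for the rest of this section.

\subsection{Dividing a frame}

A \emph{piece} is a non-empty set $P\subseteq V(H)$ such that $H[P]$
is connected.  A walk is \emph{inside} $P$ if all its vertices are in
$P$.  Put
\begin{align*}
  \beta(P)&=|E(H[P])|-|P|+1-|\{w\in\mathcal W\;;\;w\text{ is inside }P\}|,\\
  h(P)&=\beta(P)+|\partial P|/2.
\end{align*}
As the walks are independent, $\beta(P)\geq0$.  Note that
$h(V(H))\leq k$, and that $h(\{x\})\leq s$ for every vertex $x$.

A \emph{division} of a piece $Q$ is a partition of $Q$ into pieces
$P_1,\dots,P_n$.  Its \emph{excess} is $\xi=b+n-1\geq0$, where $b$
counts the walks of $\mathcal W$ which are inside $Q$ but inside no
part.  If $W$ edges join distinct parts, then the definitions give
\begin{equation}\label{eq:excess}
  W+\sum_i\beta(P_i)=\beta(Q)+\xi\qquad\text{and}\qquad
  \sum_i h(P_i)=h(Q)+\xi.
\end{equation}
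In particular, excesses add up when a part is divided further.

\begin{lemma}\label{lem:split}
  Let $D>s$ and let $Q$ be a piece with $h(Q)>D$.  Then $Q$ has a
  division of excess at most $s$ into parts $P_1,\dots,P_n$ and at
  most one further part, such that $h(P_i)\leq D$ for all $i$ and
  $\sum_i h(P_i)>D$.
\end{lemma}
\begin{proof}
  For a node $y$ of $T$, call $P\subseteq Q$ \emph{$y$-closed} if $y$
  sees every walk of $\mathcal W$ inside $Q$ which meets both $P$ and
  $Q\setminus P$.  The $y$-closed sets are stable under unions, under
  complementation in $Q$ and under taking components.  The minimal
  non-empty ones, the \emph{$y$-atoms}, are the classes obtained by
  gluing together the vertices of each walk inside $Q$ that $y$ does
  not see.  An atom is thus a piece, and unless it is a single vertex,
  $\tau$ maps it into one component of $T-y$.  A division of $Q$ into
  at most $\Delta_0+1$ parts which are all $y$-closed has excess at
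  most $s$.

  Call a piece $P\subseteq Q$ \emph{admissible} if it is $y$-closed
  for some $y$, and $Q\setminus P$ is a piece or is empty.  The set
  $Q$ is admissible, so there is an inclusion-minimal admissible piece
  $P$ with $h(P)>D$.  Let $R=Q\setminus P$.  By~\eqref{eq:excess}, it
  suffices to divide $P$ into parts with $h\leq D$ which, together
  with $R$ if it is non-empty, divide $Q$ with excess at most $s$.

  Choose $p\in P$, with a neighbour in $R$ if $R\neq\emptyset$.  Among
  the nodes $y$ for which $P$ is $y$-closed, choose one nearest to
  $\tau(p)$.  Let $K\subseteq P$ be the $y$-atom of $p$, and let
  $L_1,\dots,L_r$ be the components of $H[P\setminus K]$.  Each $L_i$
  is $y$-closed and has a neighbour in $K$.  Hence $Q\setminus L_i$ is
  connected and $L_i$ is admissible.  By minimality, $h(L_i)\leq D$.
  There are two cases.
  \begin{itemize}
  \item Some $L_i$ has a neighbour in $R$.

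    Then $P\setminus L_i$ is admissible too, so
    $h(P\setminus L_i)\leq D$.  We take the division
    $\{L_i,P\setminus L_i,R\}$.

  \item No $L_i$ has a neighbour in $R$.

    Suppose that $y\neq\tau(p)$, and let $y'$ be the neighbour of $y$
    towards $\tau(p)$.  Then $\tau(K)$ lies in the component of $T-y$
    which contains $y'$.  A walk inside $Q$ which meets both $P$ and
    $R$ is seen by $y$ and meets $K$, so it is seen by $y'$.  Thus $P$
    is $y'$-closed, contrary to the choice of $y$.

    So $y=\tau(p)$.  This node sees all the walks through $p$, and
    hence $K=\{p\}$.  We take the parts $\{p\},L_1,\dots,L_r$, and $R$
    if it is non-empty.  Each part other than $\{p\}$ contains a
    neighbour of $p$, so there are at most $\Delta_0+1$ parts.
  \end{itemize}
\end{proof}

\begin{lemma}\label{lem:divide}
  Let $D>s$.  Every piece $Q$ has a division whose parts satisfy
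  $h(P_i)\leq D$ and $\sum_i h(P_i)\leq h(Q)D/(D-s)$.
\end{lemma}
\begin{proof}
  Apply Lemma~\ref{lem:split} to $Q$, then to the further part, and so
  on for as long as there is a further part with $h>D$.  Suppose that
  this takes $m$ steps, and let $M$ be the sum of $h$ over the final
  parts.  Then $mD\leq M$, and $M\leq h(Q)+ms$ by~\eqref{eq:excess}.
  Hence $M\leq h(Q)+Ms/D$.
\end{proof}

\begin{lemma}\label{lem:small}
  Every piece $P$ satisfies $\omega(P)\leq3\max\{h(P),5s\}$.
\end{lemma}
\begin{proof}
  We use induction on $|P|$, the case $|P|=1$ being clear.  Given a
  division $P_1,\dots,P_n$ of $P$, we can attach decompositions for
  the parts to a central bag $\bigcup_i\partial P_i$, which contains
  $\partial P$.  Thus
  \[\omega(P)\leq\max\Bigl\{2\sum_i h(P_i),\ \max_i\omega(P_i)\Bigr\}.\]
  If $h(P)>4s$, we apply Lemma~\ref{lem:divide} with $D=4s$.  The two
  terms are then at most $8h(P)/3$ and $15s$.  If $h(P)\leq4s$, we
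  divide $P$ into a vertex $p$ and the components of
  $H[P\setminus\{p\}]$.  Every walk which is split is seen by
  $\tau(p)$, so the excess is at most $s$ and $\sum_i h(P_i)\leq5s$.
  The two terms are then at most $10s$ and $15s$.
\end{proof}

An \emph{initial union} of an ordered division $P_1,\dots,P_n$ is a
set $S_i=P_1\cup\dots\cup P_i$ with $0\leq i\leq n$.

\begin{lemma}\label{lem:sweep}
  Let $D\geq4s$.  If $V(H)$ has an ordered division with
  $h(P_i)\leq D$ and $|\partial S_i|\leq\gamma$ for all $i$, then
  $\omega(V(H))\leq\max\{\gamma+2D,4D\}$.
\end{lemma}
\begin{proof}
  Take a path with bags $\partial S_{i-1}\cup\partial P_i$.  An edge
  between $P_i$ and $P_j$, with $i<j$, lies exactly in the bags
  numbered $i$ to $j$.  Attach to the $i$th bag a decomposition for
  $P_i$ given by Lemma~\ref{lem:small}.
\end{proof}

The next lemma allows us to sweep through one piece at a small cost.
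For a function $\ell$ on vertices, we write
$\ell(A)=\sum_{x\in A}\ell(x)$.

\begin{lemma}\label{lem:fine}
  Let $r\geq0$ be an integer, let $P$ be a piece with
  $h(P)\leq2^{r+2}s$, and let $\ell\colon P\to\mathbb R$.  Then $P$
  has an ordered division into parts with $h\leq4s$ such that, for
  every initial union $A$,
  \begin{enumerate}[i.]
  \item $\ell(A)\leq\max\{0,\ell(P)\}$;
  \item at most $\beta(P)+3rs$ edges join $A$ to $P\setminus A$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We prove by induction on $r$ that we can ensure (i), with each $A$ a
  union of parts of some division of $P$ of excess at most $3rs$.
  Then (ii) follows from~\eqref{eq:excess}.  For $r=0$, take the
  trivial division.

  For $r\geq1$, apply Lemma~\ref{lem:divide} with $D=2^{r+1}s\geq4s$.
  The excess is at most $2Ds/(D-s)\leq3s$.  Order the parts so that
  those with $\ell\leq0$ come first.  Their initial unions $S_i$ then
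  satisfy (i).  Now divide and order each part by induction.  An
  initial union of the result has the form $A=S_{i-1}\cup A'$, where
  $A'$ is an initial union for $P_i$.  So
  $\ell(A)\leq\max\{\ell(S_{i-1}),\ell(S_i)\}$, and $A$ is a union of
  parts of a division of excess at most $3s+3(r-1)s$.
\end{proof}

\subsection{Ordering a multigraph}

In this subsection, $J$ is a loopless multigraph with vertex set $V$
and $W\geq1$ edges, whose degrees $d_v$ are at most $\Delta$.  For
$S\subseteq V$, let $\vol(S)=\sum_{v\in S}d_v$ and let $e(S)$ be the
number of edges inside $S$.  The \emph{cuts} of an ordering are the
numbers $|\partial S|$ for its initial segments $S$, where $\partial$
is always taken in $J$.

\begin{lemma}\label{lem:peel}
  Let $\rho>0$.  If $e(S)\geq\rho\vol(S)(\vol(S)-\Delta)$, then $S$
  has an ordering whose cuts are at most $(1+2\rho\Delta)^2/(8\rho)$.
\end{lemma}
\begin{proof}
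  Let $F(S)=e(S)-\rho\vol(S)(\vol(S)-\Delta)$.  Expanding gives
  \[\sum_{v\in S}F(S\setminus\{v\})=(|S|-2)F(S)
    +\rho\sum_{v\in S}d_v(\Delta-d_v).\]
  So if $F(S)\geq0$ and $|S|\geq2$, we can remove a vertex and keep
  $F\geq0$.  We can therefore order $S$ so that $F(S')\geq0$ for each
  initial segment $S'$.  With $x=\vol(S')$, we get
  \[|\partial S'|=x-2e(S')\leq(1+2\rho\Delta)x-2\rho x^2
    \leq(1+2\rho\Delta)^2/(8\rho).\]
\end{proof}

\begin{lemma}\label{lem:half}
  Let $\Delta$ be the maximum degree of $J$ and let $z\in V$.  There
  is an ordering of $V$ which ends with $z$ and whose cuts are at most
  $W/2+\Delta/4+\Delta^2/(4W)$.
\end{lemma}
\begin{proof}
  As $J$ is loopless, $\Delta\leq W$.  For $\rho=1/(4W-2\Delta)$, we
  have $F(V\setminus\{z\})=\rho d_z(\Delta-d_z)\geq0$.  The bound of
  Lemma~\ref{lem:peel} is then
  \[\frac{W^2}{2W-\Delta}=\frac W2+\frac\Delta4
    +\frac{\Delta^2}{4(2W-\Delta)}.\]
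\end{proof}

When $W$ is large, one can go below $W/2$.  For bisections, this is
due to Alon~\cite{Al97}.  The first half of the next proof adapts to
multigraphs the vector argument of R\"aty, Sudakov and
Tomon~\cite{RST23}, in the form given in~\cite{RT24}.  For graphs of
fixed maximum degree, Gaspers~\cite{Ga26} obtains orderings with
better constants.

\begin{lemma}\label{lem:below}
  If $W\geq7\Delta^{5/2}$, then $V$ has an ordering whose cuts are at
  most $W/2-W/(26\sqrt\Delta)+\Delta$.
\end{lemma}
\begin{proof}
  Let $m_{uv}$ be the number of edges between $u$ and $v$.  Define
  $x_v\in\mathbb R^V$ by $x_v(v)=1$ and $x_v(u)=\sqrt{m_{uv}/\Delta}$
  for $u\neq v$.  Then $1\leq\|x_v\|^2\leq2$, all inner products are
  non-negative, and $\langle x_u,x_v\rangle\geq2/\sqrt\Delta$ when $u$
  and $v$ are adjacent.  Let $\sigma_v=\pm1$ be the side of a uniformly
  random linear hyperplane on which $x_v$ lies.  Then~\cite{GW95}
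  \[\mathbb E\,\sigma_u\sigma_v=\frac2\pi\arcsin
    \frac{\langle x_u,x_v\rangle}{\|x_u\|\,\|x_v\|}.\]
  This is at most $\langle x_u,x_v\rangle$, and it is at least
  $2/(\pi\sqrt\Delta)$ for adjacent vertices.  Since
  $\sqrt{m_{uv}}\leq m_{uv}$, the coordinate $u$ of $\sum_v d_vx_v$ is
  at most $2\sqrt\Delta\,d_u$.  Hence
  \[\mathbb E\Bigl(\sum_v d_v\sigma_v\Bigr)^2\leq
    \Bigl\|\sum_v d_vx_v\Bigr\|^2\leq4\Delta\sum_u d_u^2\leq8W\Delta^2.\]

  Let $S=\{v\;;\;\sigma_v=1\}$ and $q(S)=e(S)-\vol(S)^2/(4W)$.  Then
  \[q(S)=q(V\setminus S)=\frac14\sum_{uv\in E(J)}\sigma_u\sigma_v
    -\frac1{16W}\Bigl(\sum_v d_v\sigma_v\Bigr)^2,\]
  so $\mathbb E\,q(S)\geq W/(2\pi\sqrt\Delta)-\Delta^2/2\geq\eta W$
  with $\eta=1/(12\sqrt\Delta)$.  Fix $S$ with $q(S)\geq\eta W$.

  As volumes are at most $2W$, both $S$ and $V\setminus S$ satisfy the
  hypothesis of Lemma~\ref{lem:peel} with $\rho=(1+\eta)/(4W)$.  We
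  list $S$ in its order and then $V\setminus S$ in the reverse of its
  order.  All cuts are at most
  \[\frac1{8\rho}+\frac\Delta2+\frac{\rho\Delta^2}2
    \leq\frac W{2(1+\eta)}+\Delta
    \leq\frac W2-\frac W{26\sqrt\Delta}+\Delta.\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}}

For a value $D>s$ chosen below, divide $V(H)$ by
Lemma~\ref{lem:divide}.  Contract each part and delete the loops.  The
resulting multigraph $J$ has degrees at most $2D$.  If it has $W$
edges and $B$ is the sum of $\beta$ over the parts, then
\begin{equation}\label{eq:mass}
  W+B=\sum_i h(P_i)\leq kD/(D-s).
\end{equation}

\medskip\noindent\textbf{The first bound.}  Take $D=s+\sqrt{ks}$.
Then $D\leq2\sqrt{ks}$ and $W+B\leq k+\sqrt{ks}$.  We claim that the
parts can be ordered so that, for every $i$,
\begin{equation}\label{eq:coarse}
  \max\{|\partial S_{i-1}|,|\partial S_i|\}+\beta(P_i)
  \leq k/2+\sqrt{ks}+9s.
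\end{equation}
If $W\leq k/2$, any order will do, because $\beta(P_i)\leq D$.
Otherwise, we apply Lemma~\ref{lem:half} so that the last part $P_n$
maximises $\beta$.  For $i<n$, we have $\beta(P_i)\leq B/2$, and the
left side of~\eqref{eq:coarse} is at most
\[\frac{W+B}2+\frac D2+\frac{2D^2}k
  \leq\frac k2+\sqrt{ks}+\frac s2+8s.\]
For $i=n$, it equals $|\partial P_n|+\beta(P_n)\leq2D$, which is small
enough since $\sqrt{ks}\leq(k+s)/2$.  This proves the claim.

Let $r\geq0$ be the least integer with $D\leq2^{r+2}s$, so that
$r\leq\frac12\log_2(k/s)$.  For $x\in P_i$, let $\ell(x)$ be the
number of edges from $x$ to $V(H)\setminus S_i$ minus the number of
edges from $x$ to $S_{i-1}$.  For $A\subseteq P_i$, we have
\[|\partial(S_{i-1}\cup A)|=|\partial S_{i-1}|+\ell(A)
  +|\{\text{edges between $A$ and $P_i\setminus A$}\}|.\]
In particular, $|\partial S_i|=|\partial S_{i-1}|+\ell(P_i)$.  Replace
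each $P_i$ by the ordered division given by Lemma~\ref{lem:fine}.  We
obtain an ordered division of $V(H)$ into parts with $h\leq4s$.  By
\eqref{eq:coarse}, each of its initial unions $S$ satisfies
\[|\partial S|\leq k/2+\sqrt{ks}+9s+3rs.\]
Lemma~\ref{lem:sweep}, applied with $4s$ in place of $D$, and
Lemma~\ref{lem:frame} give the first bound.

\medskip\noindent\textbf{The second bound.}  Take $D=7200s^2$ and
$\Delta=2D=(120s)^2$.  By~\eqref{eq:mass}, $W\leq k+k/(3600s)$.
Choose $C$ so large that $k\geq Cs^5$ implies $k/4\geq7\Delta^{5/2}$
and $4D\leq k/(12000s)$.  If $W<k/4$, then all cuts of any ordering of
$J$ are less than $k/4$.  Otherwise, Lemma~\ref{lem:below} gives an
ordering whose cuts are at most
\[\Bigl(\frac12-\frac1{3120s}\Bigr)\Bigl(k+\frac k{3600s}\Bigr)+2D
  \leq\frac k2-\frac k{6000s}+2D.\]
In both cases, Lemmas~\ref{lem:sweep} and~\ref{lem:frame} give
$\tw(\Lambda^*)\leq k/2-k/(12000s)$.\qed

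\section{Examples of graphs attaining the bounds}\label{sec:examples}

The term $\alpha_{\Lambda^*}$ cannot be removed from $s$.  To see
this, join three points pairwise by $n$ edges.  Embed this multigraph
with one face, by starting from a spanning tree and adding each other
edge through a crosscap, so that $k=3n-2$.  Put a vertex in the middle
of each edge and view the three points as centres of stars.  Any two
vertices of the resulting hypergraph $\Lambda^*$ share an edge, so
$\tw(\Lambda^*)=k+1$, whereas $\Lambda$ has a single vertex.

The remaining examples are graphs.  Their duals are long grids with
evenly spread chords.

\subsection{Evenly spread chords}

Let $\mu$ denote Lebesgue measure.  The construction below is a random
dyadic net, in the spirit of jittered sampling (see~\cite{BC87}) and
of Owen's scrambled nets~\cite{Ow95}.

\begin{lemma}\label{lem:points}
  There is a constant $C_0$ with the following property.  For every
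  $N\geq1$, there is a set $\mathcal P$ of $N$ points of $[0,1]^2$,
  with $2N$ distinct irrational coordinates, such that every union
  $A\subseteq[0,1]$ of at most $j$ intervals satisfies
  \[\bigl||\mathcal P\cap(A\times A)|-N\mu(A)^2\bigr|\leq
    \varepsilon(j):=C_0\min\{jN^{1/4},\sqrt{jN}\}.\]
\end{lemma}
\begin{proof}
  We may assume that $N=4^r$.  Indeed, in general we write $N$ in base
  4 and superpose the corresponding sets, whose errors are bounded by
  a geometric series.

  An interval of \emph{level} $a$ is a dyadic interval of length
  $2^{-a}$.  We choose the binary digits of the points
  $p=(x_p,y_p)$ in rounds, starting with one point in each product of
  two intervals of level $r$.  Before round $u$, for $0\leq u<r$, each
  product of an interval $I$ of level $r+u$ and an interval of level
  $r-u$ contains one point.  So for each interval $I'$ of level
  $r-u-1$, the box $I\times I'$ contains two points.  A fair coin
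  decides which of the two abscissae goes to the left half of $I$, and
  the other goes to the right half.  This maintains the property.  We
  treat the ordinates symmetrically, and all coins are independent.
  In the end, each interval of level $2r$ contains one abscissa and
  one ordinate.  We place them anywhere in it, distinct and
  irrational.

  Fix $u$ and put $a=r+u$, $M=2^{a+1}$ and $d=2^{r-u}$.  Let $\chi_I$
  be $1$ on the left half of $I$, $-1$ on its right half and $0$
  elsewhere.  For $1\leq q\leq M$, consider the sums
  \[Z=\sum_p\varphi(x_p)g(y_p),\]
  where $\varphi$ is a sum of functions $\pm\chi_I$ over at most $q$
  distinct intervals of level $a$, and $g$ is a $\{0,1\}$-valued step
  function with at most $q$ jumps, all at multiples of $1/M$.  There
  are at most $2e^{2\kappa}$ such sums, where $\kappa=q\ln(eM/q)$.

  Condition on all coins except those of round $u$ for the abscissae.
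  The box $I\times I'$, with its two points $p$ and $p'$, contributes
  $\pm(g(y_p)-g(y_{p'}))$ to $Z$ if $I$ occurs in $\varphi$, and these
  signs are independent.  The contribution vanishes unless $g$ jumps
  inside $I'$, so there are at most $q\min\{q,d\}$ non-zero terms.  By
  Hoeffding's inequality~\cite{Ho63}, a sum of $n$ independent
  symmetric terms in $[-1,1]$ exceeds $\lambda$ in absolute value with
  probability at most $2e^{-\lambda^2/2n}$.  Hence the bound
  \begin{equation}\label{eq:Z}
    |Z|\leq5q\sqrt{\min\{q,d\}\ln(eM/q)}
  \end{equation}
  fails with probability at most $2e^{-12\kappa}$.  Since
  $\kappa\geq\max\{q,\ln M\}$, it fails for one of the sums with
  probability at most $4e^{-5q}M^{-5}$.  Summing over $u$ and $q$, we
  find an outcome for which~\eqref{eq:Z} always holds, and also holds
  with the two coordinates exchanged.  By convexity, it remains true
  when the coefficients of $\varphi$ are in $[-1,1]$ and the values of
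  $g$ are in $[0,1]$.

  Now let $\psi_a$ be the function obtained by averaging the indicator
  of $A$ on each interval of level $a$, and let
  $E_{a,b}=\sum_p\psi_a(x_p)\psi_b(y_p)$.  Then $E_{r,r}=N\mu(A)^2$,
  and $E_{2r,2r}$ differs from $|\mathcal P\cap(A\times A)|$ by at
  most $\min\{4j,N\}$.  For $r\leq a<2r$, both $E_{a+1,a}-E_{a,a}$ and
  $E_{a+1,a+1}-E_{a+1,a}$ are sums of the above type, with
  $\varphi=\psi_{a+1}-\psi_a$ and $q=\min\{4j,M\}$.  It remains to add
  up the right side of~\eqref{eq:Z} over $u$, which we do in two ways.
  \begin{itemize}
  \item As $x\ln(eM/x)$ increases on $[1,M]$, we have
    $\min\{q,d\}\ln(eM/q)\leq d\ln(eM/d)$.  The term of round $u$ is
    thus $O(j\sqrt{2^{r-u}(u+1)})$, and the total is $O(jN^{1/4})$.
  \item As $Md=2N$, the term of round $u$ is $O(\sqrt{NM})$ when
    $M\leq4j$, and $O(\sqrt{jN}\sqrt{(4j/M)\ln(eM/4j)})$ otherwise.
    Since $M$ doubles at each round, the total is $O(\sqrt{jN})$.
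  \end{itemize}
\end{proof}

We identify a point $(x,y)$ of $\mathcal P$ with the \emph{chord}
between $x$ and $y$, that is, the interval with these ends.  A set of
chords is \emph{$\theta$-thin} if every rational number lies in at
most $\theta$ of them.  Deleting a thin set will lower the genus
without affecting our lower bound on the tree-width.  This is the
source of the term $\sqrt{kt}$.

\begin{lemma}\label{lem:thin}
  For every integer $\theta\geq0$, there is a $\theta$-thin set
  $\mathcal R\subseteq\mathcal P$ such that either
  $\mathcal R=\mathcal P$ or, for some integer $i\geq1$,
  \[|\mathcal P\setminus\mathcal R|\leq
    \frac{Ni}{i+1}-(\theta-2C_0N^{1/4})\,i.\]
\end{lemma}
\begin{proof}
  The coordinates cut $[0,1]$ into gaps, and each chord covers
  consecutive gaps.  The incidence matrix between gaps and chords is
  therefore totally unimodular (see~\cite{Sc86}).  By linear
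  programming duality, the largest size of a $\theta$-thin set is the
  minimum, over all sets $Y$ of gaps, of $\theta|Y|$ plus the number
  of chords which cover no gap of $Y$.

  If the minimum is attained for $Y=\emptyset$, it equals $N$.
  Otherwise, let $i=|Y|$ and choose a point in each gap of $Y$.  These
  points cut $[0,1]$ into $i+1$ intervals.  By Lemma~\ref{lem:points}
  and convexity, at least $N/(i+1)-(i+1)C_0N^{1/4}$ chords lie within
  one of these intervals, and they cover no gap of $Y$.  The bound
  follows since $i+1\leq2i$.
\end{proof}

\subsection{Grids with chords and their duals}\label{sec:grids}

Let $t\geq2$, let $\mathcal C$ be a set of $n$ chords with distinct
ends in $]0,1[$, and let $L$ be a very large integer.  Take the grid
with $t$ rows and with columns numbered $0,\dots,L-1$.  Each end $x$
of a chord has two \emph{twin} columns, $\lfloor xL\rfloor$ and
$\lfloor xL\rfloor+1$, whose top vertices we call $a_x$ and $a'_x$.
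The graph $G$ is obtained by adding the edges $a_xa_y$ and $a'_xa'_y$
for each chord $xy$ of $\mathcal C$.

We embed $G$ by starting from the plane grid and adding the chords one
at a time in the outer face.  The boundary walk of this face traverses
all top edges in the same direction, so it meets $a_x,a'_x,a_y,a'_y$
in this cyclic order, up to reversal.  The edge $a_xa_y$ splits the
face and separates $a'_x$ from $a'_y$.  We add the edge $a'_xa'_y$
along a handle, which merges the two faces again.  We thus obtain a
2-cell embedding on the orientable surface of Euler genus $2n$, whose
faces are the squares of the grid and one outer face.

We can move to any surface of Euler genus $k>2n$ without creating a
face, by adding loops in the outer face: one for each new crosscap, or
two for each new handle.  Let $\Gamma$ be the dual of the resulting
embedding.  Deleting the outer face from $\Gamma$ leaves a grid with
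$t-1$ rows.  Hence
\[\tw(\Gamma)\leq t\qquad\text{and}\qquad\tw(\Gamma^*)=\tw(G).\]

\begin{lemma}\label{lem:lower}
  Let $\mathcal P$ be given by Lemma~\ref{lem:points}, let
  $\mathcal R\subseteq\mathcal P$ be $\theta$-thin, and let
  $\mathcal C=\mathcal P\setminus\mathcal R$.  If $L$ is large enough,
  then for some integer $j\geq1$,
  \[\tw(G)\geq N-2+(t-2-2\theta)j-6\varepsilon(j).\]
\end{lemma}
\begin{proof}
  Let $X$ be a set of at most $\tw(G)+1$ vertices such that no
  component of $G-X$ has more than $tL/2$ vertices.  We have
  $|X|\leq z:=t+2N+1$, a number which does not depend on $L$.  By
  repeatedly merging the two smallest groups, we can colour the
  components of $G-X$ with three colours so that each colour has at
  most $tL/2$ vertices.

  A column is \emph{clean} if it misses $X$, and \emph{dirty}
  otherwise.  A clean column takes the colour of its component.  A
  dirty one takes the colour of the nearest clean column on its left,
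  or on its right if there is none.  A \emph{barrier} is a maximal run
  of dirty columns lying between clean columns of different colours.
  Colours only change at the right ends of barriers.  Each barrier
  contains a vertex of $X$ in every row.

  Give $[i/L,(i+1)/L[$ the colour of column $i$, and let $j$ be the
  number of barriers.  Each colour class has measure at most
  $1/2+z/L$.  So $j\geq1$, and each class is a union of at most $j$
  intervals.  By Lemma~\ref{lem:points}, at most
  $N(1/2+z/L)+3\varepsilon(j)$ chords of $\mathcal P$ have both ends
  of the same colour.  Each other chord contains one of the $j$
  rational points where the colour changes, so at most $\theta j$ of
  them are in $\mathcal R$.  The number $b$ of chords of $\mathcal C$
  with ends of different colours therefore satisfies
  \[b\geq N/2-Nz/L-3\varepsilon(j)-\theta j.\]

  A barrier has at most $z$ columns.  For large $L$, at most $j$
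  chords thus have a twin column in or next to a barrier.  For each of
  the remaining chords counted by $b$, both added edges join columns
  of different colours, and so each of them has an end in a dirty
  column.  All these columns are distinct and lie outside the
  barriers.  Hence $|X|\geq tj+2(b-j)$, and the lemma follows once
  $L\geq2Nz$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}

The upper bounds follow from~\eqref{eq:mazoit} for item i, and from
Theorem~\ref{th:upper} with $s=t+5$ for items ii and iii.

For the lower bound in item iii, we may assume that $t\geq3$, as it is
trivial otherwise.  Take $N=\lfloor(k-1)/2\rfloor$, $\theta=0$ and
$\mathcal R=\emptyset$.  For every $j$, we have
$(t-2)j-6C_0\sqrt{jN}\geq-9C_0^2N/(t-2)$.  Lemma~\ref{lem:lower} then
gives $\Phi(t,\Sigma)\geq k/2-O(k/t)$.

For items i and ii, put $t'=t-(10C_0+4)(k+t)^{1/4}$ and
\[\Psi(k)=\inf_{i\geq1}\frac{(i+1)(k+it')}{2i},\]
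where $i$ ranges over integers.  We claim that if $t'\geq0$, then
\begin{equation}\label{eq:lower}
  \Phi(t,\Sigma)\geq\Psi(k)-4.
\end{equation}
Let $N=\lfloor\Psi(k-1)\rfloor$.  Then $\Psi(k)-2\leq N\leq k+t$, and
we may assume that $N\geq1$.  Let
$\theta=\lfloor(t-2)/2-3C_0N^{1/4}\rfloor$, so that
$2(\theta-2C_0N^{1/4})\geq t'\geq0$.  By the choice of $N$, we have
$2Ni/(i+1)-it'\leq k-1$ for every $i\geq1$.  Lemma~\ref{lem:thin} thus
gives a $\theta$-thin set $\mathcal R$ with
$2|\mathcal P\setminus\mathcal R|<k$, and the construction of
Subsection~\ref{sec:grids} can be carried out on $\Sigma$.  Since
$(t-2-2\theta)j\geq6\varepsilon(j)$ for all $j$, Lemma~\ref{lem:lower}
gives $\tw(G)\geq N-2$.  This proves~\eqref{eq:lower}.

Now note that
\[\frac{(i+1)(k+it')}{2i}=\frac{k+t'}2+\frac12\Bigl(\frac ki+it'\Bigr).\]
This is always at least $k/2+\sqrt{kt'}$, which gives item ii because
$t'=(1-o(1))t$ there.  If $k\leq2t'$, the infimum is attained for
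$i=1$.  As $\Psi$ is non-decreasing, we get
$\Psi(k)\geq t'+\min\{k,2t'\}$ for every $k$.  For $k\leq2t$, this is
$t+k-O(t^{1/4})$, which gives item i.  If $t'<0$ in item i, then $t$
and $k$ are bounded and there is nothing to prove.\qed

\subsection{Simultaneously optimal trees}

A \emph{partitioning tree} of $\Gamma$ is a tree $T$ whose leaves are
in bijection with the edges of $\Gamma$.  The bag of a leaf consists
of the ends of its edge.  An internal node partitions the edges, and
its bag consists of the vertices incident with at least two parts.
This gives a tree-decomposition, of width $\tw(T)$.  Replacing each
edge by its dual gives a partitioning tree $T^*$ of $\Gamma^*$.
Mazoit~\cite{Ma12} asked whether there is always a partitioning tree,
of a special kind called a p-tree, with $\tw(T)=\tw(\Gamma)$ and
$\tw(T^*)=\tw(\Gamma^*)$.  This fails even if all partitioning trees
are allowed.

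\begin{theorem}\label{th:question}
  For every large enough even $k$, there is a 2-cell embedding
  $\Gamma$ of a graph on the orientable surface of Euler genus $k$
  such that $\tw(\Gamma^*)<k/2$, while $\tw(T^*)\geq k-1$ for every
  partitioning tree $T$ with $\tw(T)=\tw(\Gamma)$.
\end{theorem}
\begin{proof}
  Apply the construction of Subsection~\ref{sec:grids} with $t=4$ and
  with $k/2$ chords, each going from $]0,1/3[$ to $]2/3,1[$.  Then
  $\tw(\Gamma)\leq4$, and $\tw(\Gamma^*)<k/2$ by
  Theorem~\ref{th:upper}.

  Let $\tw(T)\leq4$.  Some internal node of $T$ has no part containing
  more than half of the vertical edges of the grid in $G=\Gamma^*$.
  Let $X$ and $X^*$ be its bags in $T$ and $T^*$, and suppose that
  $|X^*|<k$.  Call a column clean if it misses $X^*$.  All the edges
  which meet a clean column are in the same part, and we take this
  part as the colour of the column.  Colour the dirty columns as in
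  Lemma~\ref{lem:lower}.  Each colour has at most $L/2+k$ columns.

  Between two clean columns of different colours, each of the three
  rows of squares contains a square whose vertical sides are in
  different parts.  Such a square belongs to $X$.  Since $|X|\leq5$,
  the colour changes exactly once, and it does so within $k$ columns
  of the middle.  So each of the $k$ added edges joins columns of
  different colours, one of which must be dirty.  These columns are
  distinct, which contradicts $|X^*|<k$.
\end{proof}

\section{Conclusion and open questions}

For graphs, the bound $t+1+k$ is asymptotically tight up to $k=2t$,
but it is too large by a factor tending to two as $k/t$ grows.  We
have determined $\Phi(t,\Sigma)$ up to its second-order term in two
ranges, and three questions remain.

First, when $k/t$ is a constant larger than 2, our upper and lower
bounds differ by $O(t\log(k/t))$.  Can the logarithm be removed from
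Theorem~\ref{th:upper}, and what is the exact asymptotic behaviour of
$\Phi(t,\Sigma)/t$ for a fixed ratio $k/t$?  Second,
$\Phi(t,\Sigma)-k/2$ changes sign somewhere between $k\approx t^4$ and
$k\approx t^5$, and we do not know where.  The exponent 5 corresponds
to the threshold beyond which Alon's bisection bound fails for dense
graphs~\cite{RST23}.  Third, Theorem~\ref{th:question} needs a large
genus, and it does not settle Mazoit's question for plane graphs.

\end{document}
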